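# A short proof of the canonization theorem for second-order finite automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Melo and de Oliveira Oliveira proved that the canonical forms of a regular set of ordered decision diagrams again form a regular set, with explicit complexity bounds. We prove their theorem, including the bounds, from one elementary lemma and one explicit automaton. The automaton checks a proposed canonical form instead of computing it. It is deterministic, and its number of states does not depend on the alphabet. A separate section shows that its size is optimal up to a constant in the exponent, and answers two questions from the original paper.

## 1. The theorem

We use the definitions of [1]. Fix a finite ordered alphabet $\Sigma$. Write $[\![w]\!]=\{0,\dots,w-1\}$, and read $\log x$ as $\max(1,\log_2x)$.

**Diagrams.** A *$(\Sigma,w)$-layer* $B$ consists of:

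- left and right states $\ell(B),r(B)\subseteq[\![w]\!]$;
- transitions $T(B)\subseteq\ell(B)\times\Sigma\times r(B)$;
- initial states $I(B)\subseteq\ell(B)$ and final states $F(B)\subseteq r(B)$;
- flags $\iota(B),\phi(B)\in\{0,1\}$, where $I(B)=\emptyset$ if $\iota(B)=0$, and $F(B)=\emptyset$ if $\phi(B)=0$.

A *$(\Sigma,w)$-ODD* (ordered decision diagram) is a nonempty word $D=B_1\cdots B_k$ of such layers. We require that $r(B_i)=\ell(B_{i+1})$, that $\iota(B_i)=1$ exactly for $i=1$, and that $\phi(B_i)=1$ exactly for $i=k$. *Level* $0$ of $D$ is $\ell(B_1)$, and level $i\geq1$ is $r(B_i)$. States on different levels count as different states.

Let $B(X,a)$ be the set of $a$-successors in $B$ of the states in $X$. The set of states reached by a word is given by
$$D(\varepsilon)=I(B_1),\qquad D(ua)=B_{|u|+1}(D(u),a).$$
The language of $D$ is $L(D)=\{u\in\Sigma^k: D(u)\cap F(B_k)\neq\emptyset\}$. As in [1], a language carries its length $k$, even when it is empty.

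**Canonical forms.** A layer is *dc* (deterministic and complete) if each $(p,a)\in\ell(B)\times\Sigma$ has exactly one successor $B(p,a)$, and if $I(B)=\ell(B)$ is a singleton whenever $\iota(B)=1$.

A dc layer is *normalized* if $\ell(B)=[\![c]\!]$ and $r(B)=[\![d]\!]$ for some $c,d\geq1$, and the following holds. When the states $B(p,a)$ are listed in lexicographic order of $(p,a)$, all of $0,\dots,d-1$ occur, and their first occurrences come in this order.

An ODD is dc, or normalized, if all its layers are. In a dc ODD we identify the singleton $D(u)$ with its element. A dc ODD is *minimal* if no dc ODD with the same language has fewer states. The *canonical form* $\operatorname{can}(D)$ is the unique minimal normalized ODD with language $L(D)$. Lemma 3 reproves its existence and uniqueness.

**Second-order automata.** A *$(\Sigma,w)$-SOFA* is a nondeterministic finite automaton (NFA) $\mathcal F$ whose letters are $(\Sigma,w)$-layers and which accepts only ODDs. Its *second language* is $L_2(\mathcal F)=\{L(D):D\in L(\mathcal F)\}$.

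We order layers in a fixed way that is independent of $w$, for instance by their encodings. A deterministic automaton (DFA) is *normalized* if its states are numbered $0,1,\dots$ in the order of their least access words, compared length-lexicographically. For words $D,E$ of equal length, $D\otimes E$ is the word of pairs of corresponding letters.

We treat two cases together.

| | allowed input layers $\mathcal B$ | family $\mathcal X$ containing every $D(u)$ | $W=\lvert\mathcal X\rvert$ |
|---|---|---|---|
| general case | all $(\Sigma,w)$-layers | all subsets of $[\![w]\!]$ | $2^w$ |
| dc case | dc $(\Sigma,w)$-layers | singleton subsets of $[\![w]\!]$ | $w$ |

In both cases put
$$N=(4W+4)^W+2=2^{O(W\log W)}.$$

**Theorem 1 (canonical form of canonical forms).** *Let $\mathcal F$ be a $(\Sigma,w)$-SOFA with $n\geq1$ states and $L(\mathcal F)\subseteq\mathcal B^+$. In time $2^{O(nN+|\Sigma|wW)}$ one can construct a deterministic, complete, normalized $(\Sigma,W)$-SOFA $\operatorname{can}_2(\mathcal F)$ such that:*

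1. *$L(\operatorname{can}_2(\mathcal F))=\{\operatorname{can}(D):D\in L(\mathcal F)\}$;*
2. *$L_2(\operatorname{can}_2(\mathcal F))=L_2(\mathcal F)$;*
3. *for every $w'$ and every $(\Sigma,w')$-SOFA $\mathcal F'$ with $L_2(\mathcal F')=L_2(\mathcal F)$, we have $\operatorname{can}_2(\mathcal F')=\operatorname{can}_2(\mathcal F)$.*

**Theorem 2 (canonization as a transduction).** *The language $\{D\otimes\operatorname{can}(D): D\in\mathcal B^+\text{ is an ODD}\}$ is accepted by a partial DFA with at most $N$ states.*

## 2. Previous proofs and what is new

**The original proof.** The main theorem of de Melo and de Oliveira Oliveira [1, Theorem 10] is the general case of Theorem 1, with time bound $2^{n\cdot2^{O(|\Sigma|w2^w)}}$. Their Observation 11 is the dc case, with time bound $2^{n\cdot2^{O(|\Sigma|w\log w)}}$. Both rest on their Theorem 9, which is Theorem 2 with an NFA of $2^{O(|\Sigma|W\log W)}$ states. Theorems 1 and 2 imply all three statements.

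Their proof [1, §6] simulates the minimization algorithm by four transductions: determinization, removal of unreachable states, merging, and normalization. Each of the last three guesses an annotation of the diagram, which must be shown to exist, to be unique, and to have the intended effect. This takes four lemmas and ten propositions. It is the only earlier proof of the full quantitative statement that I know.

**Automatic structures.** The relations $u\in L(D)$ and $L(D)\subseteq L(E)$ are regular [2]. Kuske [3] used observations of this kind, together with the theory of automatic structures, to give simple proofs of closure and decidability results of [1]. (I rely on the account of [3] in [1, §7], not on its full text.)

That method yields some regular choice of representatives, because "$E$ is the least diagram equivalent to $D$" is first-order definable. To obtain the full theorem, one must still single out the minimal normalized diagram and meet the size bound. Translating the formula for $L(D)=L(E)$ directly determinizes a product with about $W^2$ states. This gives $2^{O(W^2)}$, which misses the bound of [1] for fixed $\Sigma$.

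**What is new.** Our proof combines two observations.

- Whether an ODD is canonical can be checked one letter at a time. So minimality and normalization are enforced just by restricting the alphabet.
- It remains to test $L(D)=L(E)$, which we do by tracking the pairs $(D(u),E(u))$. If $E=\operatorname{can}(D)$, these pairs form a partial function. There are only $(W+1)^W$ such functions, against $2^{W^2}$ relations.

The underlying facts about a single diagram are classical. They are the Myhill–Nerode theorem [4] and the local minimality test of Bryant [5] and Revuz [6]. We reprove what we need of them. The contribution is to use them in place of all four transductions. The proof needs no annotations, intermediate diagrams or logic, and its only outside tools are the subset construction and DFA minimization.

It also gives more than [1]: the automaton in Theorem 2 is deterministic, and $|\Sigma|$ disappears from its state bound. The lower bounds of Section 4 are, to my knowledge, new as well. They are not needed for Theorems 1 and 2.

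## 3. The proof

### 3.1 Canonical diagrams are recognized letter by letter

Call a normalized layer $C$ *reduced* if:

- **(R1)** distinct left states $p$ have distinct rows $(C(p,a))_{a\in\Sigma}$;
- **(R2)** if $\phi(C)=1$, then at most one right state is final and at most one is non-final.

For $L\subseteq\Sigma^k$ and $|u|\le k$, the *residual* of $u$ is $L_u=\{x:ux\in L\}$.

**Lemma 3.** *Let $k\geq1$ and $L\subseteq\Sigma^k$. There is exactly one minimal normalized ODD $E_L$ with language $L$. Moreover:*

*(i) for $|u|=|v|\le k$, we have $E_L(u)=E_L(v)$ if and only if $L_u=L_v$;*

*(ii) an ODD with language $L$ equals $E_L$ if and only if all its layers are reduced.*

*Proof.* Let $E=C_1\cdots C_k$ be a dc ODD for $L$, and let $L[q]$ be the set of words accepted from its state $q$. Since $L[E(u)]=L_u$, level $i$ has at least as many states as there are residuals $L_u$ with $|u|=i$. Call a level *separated* if its states $q$ have pairwise distinct languages $L[q]$. Then equality holds on all levels exactly when

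$$\text{every state is reachable and every level is separated.}\tag{$*$}$$

The *residual diagram* has level $i$ equal to $\{L_u:|u|=i\}$ and transitions $L_u\xrightarrow{a}L_{ua}$. A state on its last level is final if it equals $\{\varepsilon\}$. This diagram accepts $L$ and satisfies $(*)$. Hence $E$ is minimal if and only if it satisfies $(*)$, and then $q\mapsto L[q]$ is an isomorphism onto the residual diagram.

Exactly one numbering of the residual diagram is normalized: level $0$ must be $\{0\}$, and the numbering of each level dictates that of the next. This proves existence, uniqueness and (i).

In (ii), either condition implies that the ODD $E$ is normalized, so assume that it is. Then every state is reachable. Level $k$ is separated if and only if $C_k$ satisfies (R2). For $p$ on level $i-1$ we have
$$L[p]=\bigcup_{a\in\Sigma}a\cdot L[C_i(p,a)].$$
So if level $i$ is separated, then level $i-1$ is separated if and only if $C_i$ satisfies (R1). By downward induction, $(*)$ holds if and only if all layers are reduced. ∎

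Now let $D\in\mathcal B^+$ be an ODD, let $L=L(D)$, and let $E=\operatorname{can}(D)=E_L$. The residual $L_u$ is the set of words accepted from some state of $D(u)$. By (i), for $|u|=|v|$,
$$D(u)=D(v)\ \Longrightarrow\ L_u=L_v\ \Longrightarrow\ E(u)=E(v).\tag{1}$$
In particular, each level of $E$ has at most $|\mathcal X|=W$ states. So $\operatorname{can}(D)$ is a word over the alphabet
$$\Gamma=\{\text{reduced }(\Sigma,W)\text{-layers}\}.$$

### 3.2 Proof of Theorem 2

We define a partial DFA $\mathcal A$ over $\mathcal B\times\Gamma$. It has an initial state *start* and a final state *accept*, which has no outgoing transitions. Its other states are the triples $(S,S',R)$, where $S\subseteq[\![w]\!]$, $S'\subseteq[\![W]\!]$, and $R\subseteq\mathcal X\times S'$ is a partial function. Thus it has at most $2+2^w2^W(W+1)^W\le N$ states.

On a letter $(B,C)$ it acts as follows. If a requirement fails, there is no transition.

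1. Require $\iota(B)=\iota(C)$ and $\phi(B)=\phi(C)$. In state *start*, require $\iota(B)=1$ and put $R=\{(I(B),0)\}$. In state $(S,S',R)$, require $\iota(B)=0$, $\ell(B)=S$ and $\ell(C)=S'$.
2. Require that
$$R'=\{(B(X,a),\,C(q,a)):(X,q)\in R,\ a\in\Sigma\}$$
is a partial function from $\mathcal X$ to $r(C)$.
3. If $\phi(B)=0$, go to $(r(B),r(C),R')$. If $\phi(B)=1$, require
$$X\cap F(B)\neq\emptyset\iff q\in F(C)\qquad\text{for all }(X,q)\in R',\tag{2}$$
and go to *accept*.

On input $D\otimes E$, the conditions on the flags and on $S,S'$ say exactly that $D$ and $E$ are ODDs. By induction on $i$, the relation $R'$ computed at the $i$-th letter is
$$\{(D(u),E(u)):u\in\Sigma^i\}.$$
So test (2) says exactly that $L(D)=L(E)$.

If $\mathcal A$ accepts, then $E$ is an ODD for $L(D)$ with reduced layers, and $E=\operatorname{can}(D)$ by Lemma 3(ii). Conversely, suppose $E=\operatorname{can}(D)$. Then $E\in\Gamma^+$, step 2 never fails by (1), and test (2) succeeds. So $\mathcal A$ accepts. ∎

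### 3.3 Proof of Theorem 1

Take the product of $\mathcal F$ and $\mathcal A$ and erase the first track. That is, put a transition $(s,z)\xrightarrow{C}(s',z')$ whenever, for some $B$, we have $s\xrightarrow{B}s'$ in $\mathcal F$ and $z\xrightarrow{(B,C)}z'$ in $\mathcal A$. A pair is initial, or final, if both components are. This NFA has at most $nN$ states. By Theorem 2 it accepts
$$K=\{\operatorname{can}(D):D\in L(\mathcal F)\}=\{E_L:L\in L_2(\mathcal F)\}.$$

Delete all transitions that lie on no accepting path. Let $m\geq1$ be least such that all remaining labels are $(\Sigma,m)$-layers. Then $m\le W$, and $m$ depends only on $K$.

Let $\operatorname{can}_2(\mathcal F)$ be the normalized minimal complete DFA for $K$ over the alphabet of dc $(\Sigma,m)$-layers. Properties 1 and 2 hold by the two descriptions of $K$. Property 3 holds because this DFA depends only on $K$, and $K$ depends only on $L_2(\mathcal F)$.

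The DFA is computed by the subset construction, minimization and breadth-first numbering. There are $2^{O(|\Sigma|w^2)}$ $(\Sigma,w)$-layers and at most $2^{O(W)}W^{|\Sigma|W}$ dc $(\Sigma,W)$-layers. Both numbers are $2^{O(|\Sigma|wW)}$, since $w\le W\le2^w$. Every step, including the construction of $\mathcal A$, takes time polynomial in this bound and in $2^{nN}$. The total is $2^{O(nN+|\Sigma|wW)}$. ∎

*Remark.* Completeness depends on the alphabet, and $m$ is chosen only to make property 3 a literal equality when $w\neq w'$. For a fixed $w$ one may instead use all $(\Sigma,W)$-layers as the alphabet. This costs a factor $2^{O(|\Sigma|W^2)}$, which stays within the time bounds of [1].

## 4. The size of the automaton is optimal

A *canonizer* for $\mathcal B$ assigns to each ODD $D\in\mathcal B^+$ an ODD $c(D)$ that has the same language and depends only on $L(D)$. Its *size* is the least number of states of an NFA accepting exactly the words $D\otimes c(D)$.

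In [1, §7] it is asked whether, for some function $f$, there is a canonizer of size $2^{f(|\Sigma|)2^{o(w)}}$ in the general case, or of size $2^{o(f(|\Sigma|)w\log w)}$ in the dc case. Parts (a) and (b) below answer both questions negatively for every fixed alphabet with at least two letters. Parts (a) and (c) show that the bound $2^{O(W\log W)}$ in Theorem 2 is tight in both cases, even for NFAs.

**Theorem 4.** *Let $|\Sigma|\geq2$ and $h=w-2\geq2$.*

*(a) In the dc case, every canonizer has size at least $h!=2^{\Omega(w\log w)}$.*

*(b) In the general case, every canonizer has size at least $\binom{h}{\lfloor h/2\rfloor}!=2^{\Omega(\sqrt w\,2^w)}$.*

*(c) In the general case, $\operatorname{can}$ has size at least $(2^h-1)!=2^{\Omega(w2^w)}$.*

*Proof.* We use the standard fooling-set argument [7]. Write $[\![w]\!]=P\cup\{s,t\}$ with $|P|=h$, and fix a letter $1\in\Sigma$.

Given lists $X=(X_1,\dots,X_M)$ and $Y=(Y_1,\dots,Y_M)$ of subsets of $P$, we define an ODD $G_XH_Y$ whose halves $G_X$ and $H_Y$ have $M$ layers each. Level $0$ is $\{s\}$ and all other levels are $[\![w]\!]$. The initial state is $s$ and the final state is $t$. Each letter leads from each state to the state of the same name, with two exceptions:

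- in layer $i$ of $G_X$, the letter $1$ leads from $s$ exactly to the elements of $X_i$;
- in layer $j$ of $H_Y$, the letter $1$ leads from $p\in P$ to $s$ if $p\in Y_j$, and to $t$ otherwise.

For $u,v\in\Sigma^M$, this ODD accepts $uv$ if and only if both words contain a $1$ and
$$X_i\not\subseteq Y_j,\tag{3}$$
where $i$ and $j$ are the positions of the first $1$ in $u$ and in $v$. The ODD is dc if all $X_i$ are singletons.

*(a) and (b).* Take an antichain of $M$ subsets of $P$: the singletons for (a), and the sets of size $\lfloor h/2\rfloor$ for (b). Let $X$ and $Y$ range over its $M!$ orderings. Then (3) reads $X_i\neq Y_j$. So all the diagrams $G_XH_X$ have the same language, and hence the same image $E$ under the canonizer. For $X\neq Y$, the diagram $G_XH_Y$ has a language different from $L(E)$.

Fix an accepting run on each word $(G_XH_X)\otimes E$. Suppose the runs for some $X\neq Y$ are in the same state after $M$ letters. Splicing them gives an accepting run on $(G_XH_Y)\otimes E$, which is impossible. So there are at least $M!$ states.

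*(c).* Let $M=2^h-1$. Fix a list $Y$ of all proper subsets of $P$, and let $X$ range over the $M!$ orderings of the nonempty subsets. Taking $Y_j=P\setminus\{p\}$ in (3) tests whether $p\in X_i$. So if $u\in\Sigma^M$ has its first $1$ at position $i$, then its residual is nonempty and determines $X_i$. This has two consequences.

First, different lists $X$ give different languages $L(G_XH_Y)$.

Second, two words of length $M$ have the same residual if and only if their first $1$ is at the same position or neither contains a $1$. This equivalence does not depend on $X$. It also determines equality of residuals on earlier levels, because for $|u|=|u'|\le M$ we have $L_u=L_{u'}$ if and only if $L_{ux}=L_{u'x}$ for all $x\in\Sigma^{M-|u|}$. By the construction in Lemma 3, the first $M$ layers of $\operatorname{can}(G_XH_Y)$ are therefore the same for all $X$.

Fix an accepting run on each word $(G_XH_Y)\otimes\operatorname{can}(G_XH_Y)$. Suppose the runs for some $X\neq X'$ are in the same state after $M$ letters. Splicing them gives an accepting run on $(G_XH_Y)\otimes\operatorname{can}(G_{X'}H_Y)$, whose two tracks have different languages. This is impossible, so there are at least $M!$ states. ∎

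## References

[1] A. A. de Melo and M. de Oliveira Oliveira. Second-order finite automata. *Theory of Computing Systems* 66 (2022). Extended abstract in CSR 2020. Our numbering follows arXiv:2108.12751.

[2] A. A. de Melo and M. de Oliveira Oliveira. On the width of regular classes of finite structures. CADE 2019. arXiv:2104.10286.

[3] D. Kuske. Second-order finite automata: expressive power and simple proofs using automatic structures. *Developments in Language Theory* (DLT 2021), Springer.

[4] A. Nerode. Linear automaton transformations. *Proceedings of the AMS* 9 (1958), 541–544.

[5] R. E. Bryant. Graph-based algorithms for Boolean function manipulation. *IEEE Transactions on Computers* C-35 (1986), 677–691.

[6] D. Revuz. Minimisation of acyclic deterministic automata in linear time. *Theoretical Computer Science* 92 (1992), 181–189.

[7] J.-C. Birget. Intersection and union of regular languages and state complexity. *Information Processing Letters* 43 (1992), 185–190.
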